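\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dif}{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\L{\mathscr{L}}
\def\D{\mathcal{D}}
\def\A{\mathcal{A}}
\def\K{\mathsf{C}}

\title[Uniform and local deviations for level sets of BBM]
{Uniform and local large deviations for the level sets of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact asymptotic probability that a branching Brownian motion has at least $n$, or exactly $n$, particles above level $y$ at time $t$. A single formula covers the large deviations treated by Chen and Ma, the moderate deviations, the subexponential sizes beyond the front, and the critical window around the front. The proof rests on a time inversion and on the fact that the size of a level set is a mixture of geometric random variables.
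\end{abstract}

\maketitle

\section{Introduction}

A binary branching Brownian motion (BBM) starts from one particle at the origin. Particles move as independent standard Brownian motions, and each of them splits in two at rate one. Let $\mathcal N_t$ be the population at time $t$ and let $X_t(u)$ be the position of $u\in\mathcal N_t$. This paper is about the size of the level set
\[
 \L_t(y):=\#\{u\in\mathcal N_t: X_t(u)\ge y\}.
\]
The rightmost particle lies at a tight distance from $m_t:=\sqrt2\,t-\frac{3}{2\sqrt2}\ln t$ \cite{Bra83}. Behind it, level sets obey a law of large numbers \cite{Big79,GKS18}: for $x\in(0,\sqrt2)$, the ratio $\L_t(xt)/\E\L_t(xt)$ converges to the limit $W_\infty(x)$ of the martingale $W_t(x):=\sum_{u\in\mathcal N_t}e^{xX_t(u)-(1+x^2/2)t}$. This limit has a power tail \cite{Liu00}:
\begin{equation}\label{eq-tailW}
 C_W(x):=\lim_{v\to\infty}v^{2/x^2}\,\P(W_\infty(x)>v)\in(0,\infty).
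\end{equation}

A\"id\'ekon, Hu and Shi \cite{AHS19} proved that $\P(\L_t(xt)\ge e^{at})$ decays at the exponential rate $I(x,a)=\frac{x^2}{2(1-a)}-1$ when $(x,a)$ lies in the open region
\begin{equation}\label{eq-region}
 x>0,\qquad (1-x^2/2)_+<a<1 .
\end{equation}
Chen and Ma \cite[Theorem 1.1]{CM24} found the prefactor. For each fixed point of this region and each $v>0$,
\begin{equation}\label{eq-CM}
 \P\big(\L_t(xt)\ge v\,e^{at}/\sqrt t\,\big)\sim C_\star(x,a)\,v^{-2/\theta^2}e^{-I(x,a)t},
 \qquad \theta=\frac{2(1-a)}{x},
\end{equation}
where $C_\star(x,a)$ is an explicit multiple of $C_W(\theta)$. To our knowledge this is the sharpest result available. It leaves out the lower boundary of \eqref{eq-region}, which has three parts. The arc $a=1-x^2/2$ carries the moderate deviations. On the half-line $a=0$, $x>\sqrt2$, one asks for subexponentially many particles far beyond the front. At the corner $(\sqrt2,0)$, the limit $W_\infty$ vanishes and the logarithmic term in $m_t$ matters.
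\begin{quote}
\textbf{Question 1:} Is there an asymptotic formula that holds uniformly up to this boundary, and on it?
\end{quote}
Moreover, \eqref{eq-CM} only resolves the size of the level set up to a factor $1+o(1)$.
\begin{quote}
\textbf{Question 2:} How likely is the level set to contain exactly $n$ particles?
\end{quote}

\subsection{Main results}
For an integer $n\ge2$, a time $t>\ln n$ and a level $y>0$, put
\begin{equation}\label{eq-param}
 N:=\ln n,\quad T:=t-N,\quad b:=\frac yT,\quad \theta:=\frac2b,\quad \kappa:=\frac{b^2}{2},\quad
 \Delta:=\frac{y^2}{2t}-T+\ln\frac{t^{3/2}}{N}.
\end{equation}
We shall see that $n$ is a typical value of $\L_t(y)$ when $\Delta$ is bounded. Define
\begin{equation}\label{eq-const}
 \K(b):=\frac{C_W(\theta)}{b-\sqrt2}\,\frac{(1-1/\kappa)^{(\kappa-1)/2}}{\sqrt\kappa\,(\theta\sqrt{2\pi})^{\kappa}}
 \quad\text{for }b>\sqrt2,\qquad
 \K(b):=\frac1{\sqrt{2\pi}}\quad\text{for }b\le\sqrt2 .
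\end{equation}
Our main theorem answers both questions.

\begin{theorem}[Uniform and Local Deviation Estimates]\label{thm-main}
The function $\K$ is continuous. Fix $\epsilon\in(0,1)$ and let $(t,y,n)$ run through any sequence such that
\begin{equation}\label{eq-cone}
 n\to\infty,\qquad \epsilon t\le y\le t/\epsilon,\qquad \ln n\le(1-\epsilon)t .
\end{equation}
Then $\P(\L_t(y)\ge n)\to0$ if and only if $\Delta\to\infty$. Whenever this is the case,
\begin{align}
 \P(\L_t(y)\ge n)&\sim \K(b)\,\frac{y-m_T}{T^{3/2}}\,(\ln n)^{(1-\kappa)/2}\exp\Big\{t-\frac{y^2}{2T}\Big\},\label{eq-main}\\
 \P(\L_t(y)=n)&\sim\frac\kappa n\,\P(\L_t(y)\ge n).\label{eq-local}
\end{align}
\end{theorem}

Thus, within \eqref{eq-cone}, the formulas hold as soon as the event is rare, however slowly $n$ and $\Delta$ grow. The choice $y=xt$, $n=\lceil ve^{at}/\sqrt t\,\rceil$ gives back \eqref{eq-CM} with the same constant (see \S\ref{sec-cor}); our proof does not use \eqref{eq-CM}. The estimate \eqref{eq-local} appears to be new even at a fixed point of \eqref{eq-region}. It comes from an exact property, valid at all times.

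\begin{theorem}[Geometric Mixture]\label{thm-mix}
For every $t>0$ and $y\in\R$ there is a finite measure $\nu$ on $[0,1)$ such that
\[
 \P(\L_t(y)=l)=\int r^{l-1}\,\nu(\mathrm dr)\qquad\text{for all } l\ge1 .
\]
In particular $\P(\L_t(y)=l)$ is nonincreasing in $l\ge1$.
\end{theorem}

We now spell out \eqref{eq-main} on the three parts of the boundary. On the arc, it confirms the exponent suggested in \cite[Remark 3.4]{CM24} and supplies the constant.

\begin{corollary}[Moderate Deviations]\label{cor-mod}
Fix $x\in(0,\sqrt2)$. If $\ell\to\infty$ and $\ell=o(t)$, then
\[
 \P\big(\L_t(xt)\ge e^{\ell}\,\E\L_t(xt)\big)\sim C_W(x)\exp\Big\{-\frac{\ell}{x^2/2-\ell/t}\Big\}.
\]
This is equivalent to $\P(W_\infty(x)\ge e^\ell)$ if and only if $\ell=o(\sqrt t)$.
\end{corollary}

\begin{corollary}[Beyond the Front]\label{cor-beyond}
Fix $x>\sqrt2$. If $n\to\infty$ and $\ln n=o(\sqrt t)$, then
\[
 \P(\L_t(xt)\ge n)\sim (x-\sqrt2)\,\K(x)\,\frac{e^{-(x^2/2-1)t}}{\sqrt t}\;n^{-x^2/2}\,(\ln n)^{(2-x^2)/4}.
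\]
\end{corollary}

At the corner the constants are fully explicit. Let $\mathcal E$ be the extremal process, that is, the limit in law of $\sum_{u\in\mathcal N_t}\delta_{X_t(u)-m_t}$ \cite{ABBS13,ABK13}.

\begin{corollary}[At the Front]\label{cor-front}
\begin{enumerate}[(i)]
\item If $\alpha\in\R$, $\beta>0$ and $\beta+\sqrt2\alpha>0$, then as $t\to\infty$,
\[
 \P\big(\L_t(\sqrt2t+\alpha\sqrt t)\ge e^{\beta\sqrt t}\big)\sim
 \frac{\alpha+\sqrt2\beta}{\sqrt{2\pi}\;t}\,
 e^{-(\beta+\sqrt2\alpha)\sqrt t-(\alpha+\sqrt2\beta)^2/2}.
\]
\item For every $w\in\R$, as $n\to\infty$,
\[
 \P\big(\mathcal E([w,\infty))\ge n\big)\sim\frac{e^{-\sqrt2w}}{\sqrt\pi}\,\frac{\ln n}{n},\qquad
 \P\big(\mathcal E([w,\infty))=n\big)\sim\frac{e^{-\sqrt2w}}{\sqrt\pi}\,\frac{\ln n}{n^2}.
\]
\end{enumerate}
\end{corollary}

\subsection{Related work and further questions}
For $n=1$ our event says that the maximum exceeds $y$. Its precise large deviations go back to Chauvin and Rouault \cite{CR88}. The moderate deviations were obtained by Chataignier \cite{Cha25}, and by Chataignier and Luo \cite{CL26} for branching random walks. These estimates contain the factor $(y-m_t)t^{-3/2}e^{-y^2/(2t)}$, which reappears in \eqref{eq-main} with $t$ replaced by $t-\ln n$.

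The typical size of level sets near the front was found by Cortines, Hartung and Louidor \cite{CHL19} and, at all sublinear distances, by Flath \cite{Fla25}. Their fluctuations are studied in \cite{MRR22,HLW25}. The small-data expansion of Mytnik, Roquejoffre and Ryzhik \cite{MRR22} bears on the Laplace transform of $\mathcal E([w,\infty))$ near zero, so it is closely related to Corollary \ref{cor-front}(ii). Maillard \cite{Mai13} obtained local asymptotics for a different count, the number of particles absorbed at a barrier.

We do not treat bounded $n$. Nor do we treat the regime $\theta\to0$, which includes the upper boundary $a=1$ of \eqref{eq-region}. Chen and Ma also describe the overlap and the maximum of the conditioned process, and it remains to extend that description to the boundary. Finally, Theorem \ref{thm-mix} uses binary branching in an essential way, so \eqref{eq-local} would need another argument for other offspring laws.

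\subsection{Proof ideas}
In \cite{AHS19,CM24}, a large level set is produced by one particle that reaches a curve from which $n$ descendants above $y$ are typical. Chen and Ma replace this curve by a tangent line and use the tail of the global minimum from \cite{CdRM24}. We keep the curve and work with the equation solved by $f(t,y)=\P(\L_t(y)\ge n)$ for fixed $n$. It reads $\partial_tf=\frac12\partial_y^2f+f+g$, where $g$ compares the tail of a sum of two independent level sets with the sum of their tails. Treating such a difference as a source term is the idea of Goldie's implicit renewal theory \cite{Gol91}. By Theorem \ref{thm-mix}, $g$ is at most a product of two small quantities. In \S\ref{sec-nonlinear} we deduce that $g$ is negligible where $\Delta$ is large.

In \S\ref{sec-sharp} we divide $f$ by $T^{-1/2}e^{t-y^2/(2T)}$ and pass to the coordinates $(1/T,b)$. This is the classical Appell transform; see \cite{Ler86} for time inversion in boundary crossing problems. The quotient is then nearly a martingale along a Brownian motion in the variable $b$. The Brownian motion reaches the curve $\{\Delta=K\}$ within time $O(1/N)$, so it hardly moves. On that curve $f$ is given by the law of large numbers. The one factor that is sensitive to small displacements is $(y-m_T)/T$, and this factor is itself nearly a martingale. Optional stopping therefore gives \eqref{eq-main} in all regimes at once.

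\subsection*{Notation convention}
The letters $c,C$ denote positive constants whose values may change. We write $B$ for a standard Brownian motion and $\|\cdot\|_q$ for the $L^q(\P)$ norm. When $(t,y)$ is understood, $\L$ and $\L'$ are independent copies of $\L_t(y)$. We set $\psi_\theta(q):=(q-1)(q\theta^2/2-1)$.

\section{Preliminaries}\label{sec-prelim}

The proofs for this section are in Appendix \ref{app}.

\subsection{Typical level sets}
Let $Z_\infty:=\lim_{t}\sum_{u\in\mathcal N_t}(\sqrt2t-X_t(u))e^{\sqrt2X_t(u)-2t}$ be the limit of the derivative martingale. By \cite{BBS13} (see also \cite{MP19}, where the variable is normalised as $\sqrt2Z_\infty$),
\begin{equation}\label{eq-tailZ}
 \P(Z_\infty>v)\sim\frac1{\sqrt2\,v}\qquad\text{as }v\to\infty .
\end{equation}

\begin{lemma}\label{lem-LLN}
Let $t\to\infty$ along a sequence. The following limits hold in probability.
\begin{enumerate}[(i)]
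\item If $y/t\to\theta\in(0,\sqrt2)$, then $\L_t(y)/\E\L_t(y)\to W_\infty(\theta)$.
\item \textup{(Flath \cite[Theorem 1.1]{Fla25})} If $m_t-y\to\infty$ and $m_t-y=o(t)$, then
\[
 \frac{\L_t(y)}{\pi^{-1/2}(m_t-y)\exp\{(m_t^2-y^2)/(2t)\}}\to Z_\infty .
\]
\end{enumerate}
\end{lemma}

Part (i) is the theorem of \cite{Big79,GKS18} with a moving slope, as in \cite[Lemma 2.4]{CM24}. We include a short proof of it.

\subsection{Time inversion}
Let $\A:=\partial_t-\frac12\partial_y^2-1$. If $\phi$ has polynomial growth, then $u(t,y):=\E\phi(\L_t(y))$ is bounded on bounded time intervals. Conditioning on the first branching time shows that it is a mild solution of
\begin{equation}\label{eq-pde}
 \A u=\E\big[\phi(\L+\L')-\phi(\L)-\phi(\L')\big].
\end{equation}
We use \eqref{eq-pde} in the classical sense only for $\phi(l)=1-e^{-l/n}$ and $\phi(l)=\mathbf 1_{\{l\ge n\}}$. In both cases $u$ is smooth for $t>0$. Indeed, the first case is the F-KPP equation, and the functions $\P(\L_t(y)=l)$, $l<n$, solve a closed system of heat equations with polynomial nonlinearity.

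\begin{lemma}\label{lem-Appell}
Let $\alpha\ge0$ and $G_\alpha(t,y):=(t-\alpha)^{-1/2}\exp\{t-\frac{y^2}{2(t-\alpha)}\}$ for $t>\alpha$. In the coordinates $\sigma=1/(t-\alpha)$, $b=y/(t-\alpha)$, every smooth $u$ satisfies
\[
 \Big(\partial_\sigma+\frac12\partial_b^2\Big)\frac{u}{G_\alpha}=-\frac1{\sigma^{2}}\,\frac{\A u}{G_\alpha}.
\]
\end{lemma}

\subsection{Useful inequalities}

\begin{lemma}\label{lem-moment}
Let $q\ge1$ and let $J\subset(0,\sqrt{2/q})$ be compact. There is $C=C(q,J)$ such that for all $\theta\in J$, $t\ge0$ and $y\in\R$,
\[
 \|\L_t(y)\|_q\le C(1+t)^{-1/2}e^{(1+\theta^2/2)t-\theta y}.
\]
\end{lemma}

The next lemma is a ballot estimate. Its proof uses positive association in the manner of \cite{DSW18}.

\begin{lemma}\label{lem-ballot}
Let $Y_s=d+B_s+\int_0^sa(r)\dif r$, where $d\ge0$ and $a$ is deterministic with $\int_0^S|a(r)|r^{-1/2}\dif r\le A$. Then
\[
 \P(Y_r>0\text{ for all }r\le s)\le C_A\,d/\sqrt s\qquad\text{for }0<s\le S,
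\]
where $C_A$ depends only on $A$.
\end{lemma}

\section{The Nonlinear Term}\label{sec-nonlinear}

From now on we regard the quantities in \eqref{eq-param} as functions of $(t,y)$, with $n$ as a parameter. Fix $\bar b\ge3$ and let
\[
 \D:=\{(t,y):\ T\ge N/\bar b^2,\ \ 0\le b\le\bar b,\ \ \Delta\ge0\}.
\]
All statements about $\D$ are for large $n$. Constants may depend on $\bar b$, and the symbols $o(\cdot)$, $O(\cdot)$ refer to $n\to\infty$, uniformly on $\D$. Put $f:=\P(\L_t(y)\ge n)$, so that by \eqref{eq-pde},
\[
 g:=\A f=\P(\L+\L'\ge n)-2\,\P(\L\ge n).
\]
Put also
\[
 G:=G_N=\frac{e^{t-\kappa T}}{\sqrt T},\qquad D:=\frac{y-m_T}{T},\qquad R:=N^{(1-\kappa)/2},\qquad
 H:=R\,\frac NT\,e^{-\Delta/4}.
\]
In this notation, \eqref{eq-main} says that $f\sim\K(b)RDG$. The goal of the section is the following bound.

\begin{proposition}\label{prop-g}
On $\D$ we have $|g|\le C\,GH$.
\end{proposition}

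\subsection{The road to Proposition \ref{prop-g}}\label{sec-road}
Write $\rho:=t/T=1+N/T$ and $\Lambda:=\ln(t^{3/2}/N)$. On $\D$ we have $1<\rho\le1+\bar b^2$, $0<\Lambda\le\frac32\ln t$, $(\ln t)/T=O(\ln N/N)$ and $(\ln t)^2/T=o(1)$. The definition of $\Delta$ is equivalent to
\begin{equation}\label{eq-identity}
 (\kappa-\rho)T=\rho(\Delta-\Lambda).
\end{equation}

\begin{lemma}\label{lem-geometry}
The following hold on $\D$.
\begin{enumerate}[(i)]
\item $\kappa\ge\rho-O(\Lambda/T)$, $\Delta\le\kappa T$ and $N^{-\bar b^2/4}\le R\le C$. No point of $\D$ has $b<1$ or $T=N/\bar b^2$.
\item $TD=\dfrac{2+o(1)}{b+\sqrt2}\,(N+\rho\Delta)$. In particular $cN/T\le D\le C$.
\item $G=\dfrac{T}{NR}\,\rho^{3/2}\Big(1+\dfrac TN\Big)^{3N/(2T)}\exp\{-\rho\Delta+o(1)(1+\Delta)\}$.
\end{enumerate}
\end{lemma}

By (iii), for each fixed $\eta>0$,
\begin{equation}\label{eq-Glower}
 G\ge c\,\frac T{NR}\,e^{-(\rho+\eta)\Delta}\qquad\text{on }\D .
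\end{equation}
We need two a priori bounds. The first one stays valid at the corner.

\begin{lemma}\label{lem-U}
On $\D$ we have $U:=\E[1-e^{-\L_t(y)/n}]\le C(1+\Delta)e^{-\Delta}$.
\end{lemma}

The second is better away from the corner. It plays the role of \cite[Lemma 3.2]{CM24}.

\begin{lemma}\label{lem-rough}
Fix $\eta>0$. On $\D\cap\{\kappa\ge5/4\}$ we have $\P(\L_t(y)\ge n/4)\le C_\eta\, e^{-(\rho-\eta)\Delta}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-g} admitting Theorem \ref{thm-mix} and Lemmas \ref{lem-geometry}--\ref{lem-rough}]
Let $p_l:=\P(\L=l)$. Since $\P(\L\vee\L'\ge n)=2f-f^2$,
\[
 g=\P(\L\vee\L'<n\le\L+\L')-f^2 .
\]
On the event in this formula, suppose that the smaller variable equals $l$. Then the larger one takes one of at most $l$ values, all of them at least $n/2$. By Theorem \ref{thm-mix}, each of these values has probability at most $p_{\lceil n/2\rceil}$, and $p_{\lceil n/2\rceil}\le\frac4n\P(\L\ge n/4)$. The event therefore has probability at most $8\,\E[(\L/n)\wedge1]\,\P(\L\ge n/4)$. The term $f^2$ obeys the same bound. As $v\wedge1\le2(1-e^{-v})$, we obtain
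\[
 |g|\le16\,U\,\P(\L\ge n/4).
\]
If $\kappa\le5/4$, then $\rho\le4/3$ by Lemma \ref{lem-geometry}(i). We use $\P(\L\ge n/4)\le CU$ and Lemma \ref{lem-U} to get $|g|\le C(1+\Delta)^2e^{-2\Delta}$. If $\kappa\ge5/4$, Lemmas \ref{lem-U} and \ref{lem-rough} give $|g|\le C(1+\Delta)e^{-(\rho+3/4)\Delta}$. In both cases $|g|\le Ce^{-(\rho+1/2)\Delta}$. This is at most $CGH$, by \eqref{eq-Glower} with $\eta=1/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-mix}}
Let $\mathcal C$ be the set of probability generating functions $h(s)=\sum_{l\ge0}p_ls^l$ for which $(p_l)_{l\ge1}$ is completely monotone. By Hausdorff's theorem, this means that $p_l=\int r^{l-1}\nu(\mathrm dr)$ for $l\ge1$, with $\nu$ a finite measure on $[0,1]$. There is no atom at $1$, because $p_l\to0$. Complete monotonicity is a family of linear inequalities, each involving finitely many $p_l$. Hence $\mathcal C$ is closed under mixtures and under convergence in law.

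We use a classical criterion, stated for example in \cite[Theorem 1]{LP16}. The sequence $(p_l)_{l\ge1}$ is completely monotone if and only if $\sum_{l\ge1}p_ls^l$ extends analytically to $\mathbb C\setminus[1,\infty)$, with nonnegative imaginary part on the upper half-plane.

The population of the BBM at time $\delta$ has generating function
\[
 Q_\delta(w)=\frac{e^{-\delta}w}{1-(1-e^{-\delta})w}.
\]
This M\"obius map preserves the upper half-plane, and its pole is a real number larger than $1$. Let $h\in\mathcal C$ be nonconstant. From $h(s)=p_0+\int\frac{s}{1-rs}\,\nu(\mathrm dr)$ we see that $h$ maps each of the open upper and lower half-planes into itself, and maps $(-\infty,1)$ into $(-\infty,1]$. So $Q_\delta\circ h$ is analytic on $\mathbb C\setminus[1,\infty)$ and preserves the upper half-plane. By the criterion, $Q_\delta\circ h\in\mathcal C$. This is also true for the constant function $h\equiv1$.

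Now take $\delta=t/k$ and consider the following process with $k$ rounds. In each round, the particles first branch for a time $\delta$ without moving, and then make independent centred Gaussian steps of variance $\delta$. Let $h_{i,y}$ be the generating function of the number of particles in $[y,\infty)$ after $i$ rounds. Then $h_{0,y}(s)$ is either $s$ or $1$, and
\[
 h_{i+1,y}=Q_\delta\circ\E[h_{i,y-B_\delta}] .
\]
By induction, $h_{k,y}\in\mathcal C$ for every $y$.

Build this process on the genealogical tree of the BBM. Given the tree, the final positions form a centred Gaussian vector with variances $t$. Two particles whose lines separate at time $r$ have covariance $\delta\lfloor r/\delta\rfloor$. As $k\to\infty$, this vector converges in law to $(X_t(u))_{u\in\mathcal N_t}$, which almost surely has no coordinate equal to $y$. Hence the counts converge in law to $\L_t(y)$, and its generating function belongs to $\mathcal C$. \qed

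\subsection{Proofs of the lemmas in Section \ref{sec-road}}

\begin{proof}[Proof of Lemma \ref{lem-geometry}]
(i) The lower bound on $\kappa$ follows from \eqref{eq-identity} and $\Delta\ge0$. It gives $\kappa\ge1-O(\ln N/N)$, hence $b\ge1$ and $R\le C$. It also gives $\rho\le\bar b^2/2+o(1)$, which excludes $T=N/\bar b^2$. The bound $\Delta\le\kappa T$ holds because $\Lambda\le T$, and the lower bound on $R$ because $\kappa\le\bar b^2/2$.

(ii) We have $m_T^2=2T^2-3T\ln T+\frac98\ln^2T$. By \eqref{eq-identity},
\[
 \frac{y^2-m_T^2}{2T}=(\kappa-1)T+\tfrac32\ln T+o(1)=N+\rho\Delta-\big(\rho\Lambda-\tfrac32\ln T\big)+o(1).
\]
The bracket equals $\frac NT\Lambda+\frac32\ln\rho-\ln N=O(\ln N)$. It remains to use $y+m_T=(b+\sqrt2+o(1))T$.

(iii) By \eqref{eq-identity}, $G=T^{-1/2}e^{\rho\Lambda-\rho\Delta}$. Moreover
\[
 T^{-1/2}e^{\rho\Lambda}=T^{-1/2}\Big(\frac tN\Big)^{3\rho/2}N^{\rho/2}
 =\frac TN\,\rho^{3/2}\Big(1+\frac TN\Big)^{3N/(2T)}N^{(\rho-1)/2}.
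\]
Finally, $R\,N^{(\rho-1)/2}=N^{(\rho-\kappa)/2}=\exp\{\frac{\rho\ln N}{2T}(\Lambda-\Delta)\}=\exp\{o(1)(1+\Delta)\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-U}]
Here we apply Lemma \ref{lem-Appell} with $\alpha=0$, in the coordinates $\sigma=1/t$ and $\beta=y/t$. Note that
\begin{equation}\label{eq-G0}
 G_0=t^{-1/2}e^{t-y^2/(2t)}=n\,e^{-\Delta}\,t/N .
\end{equation}
Let $\Psi:=nU/G_0$. The Gaussian tail bound gives $nU\le\E\L_t(y)=e^t\,\P(B_t\ge y)\le G_0/\beta$. So $\Psi\le1/\beta$ whenever $\beta>0$. On $\D$ we have $\beta=b/\rho\ge c$, and the lemma follows when $t\le4N$.

Now take a point $(\sigma_0,\beta_0)$ of $\D$ with $\sigma_0<1/(4N)$. We can write
\[
 \Delta=\frac{\beta^2-\gamma(\sigma)^2}{2\sigma},\qquad
 \gamma(\sigma):=\sqrt{2-2\sigma\big(N-\ln N+\tfrac32\ln\tfrac1\sigma\big)} .
\]
For $0<\sigma\le\frac1{4N}+N^{-2}$ we have $\gamma(\sigma)\ge1$ and $|\gamma'(\sigma)|\le C(N+\ln\frac1\sigma)$. In particular, $d:=\beta_0-\gamma(\sigma_0)$ satisfies $0\le d\le\sigma_0\Delta$, where $\Delta$ is evaluated at the given point.

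Let $\tau$ be the first time $s$ at which $\beta_0+B_s=\gamma(\sigma_0+s)$. We apply Lemma \ref{lem-ballot} with $a(r)=-\gamma'(\sigma_0+r)$ and $S=N^{-2}$. Since $\int_0^S(N+\ln\frac1r)r^{-1/2}\dif r\le C$, it gives $\P(\tau>s)\le Cd/\sqrt s$ for $s\le S$.

Above the curve $\gamma$ we have $\Psi\le1$. On the curve, $\Psi\le n/G_0=N\sigma$. By \eqref{eq-pde}, $\A U=-U^2\le0$. Lemma \ref{lem-Appell} then shows that $\Psi(\sigma_0+s,\beta_0+B_s)$, stopped at $\tau\wedge S$, is a bounded submartingale. Therefore
\[
 \Psi(\sigma_0,\beta_0)\le\P(\tau>S)+N\big(\sigma_0+\E[\tau\wedge S]\big)\le CNd+N\sigma_0\le CN\sigma_0(1+\Delta).
\]
By \eqref{eq-G0}, this is the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-rough}]
Let $\delta:=\min\{\eta/4,1/10\}$. Cover $[5/4,\bar b^2/2]$ by finitely many intervals $[\kappa_i,\kappa_i+\delta]$ with $\kappa_i\ge5/4$. When $\kappa$ lies in the $i$-th interval, apply Lemma \ref{lem-moment} with $q=\kappa_i-\delta$ and $\theta=2/b$. Since $\theta y=2T$ and $\theta^2/2=1/\kappa$, \eqref{eq-identity} gives
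\[
 \|\L/n\|_q\le Ct^{-1/2}e^{t/\kappa-T}=Ct^{-1/2}e^{(\rho/\kappa)(\Lambda-\Delta)}\le C\,\frac tN\,e^{-\rho\Delta/\kappa}.
\]
In the last step we used $\rho\Lambda/\kappa\le\Lambda+O(\Lambda^2/T)$, from Lemma \ref{lem-geometry}(i). Here $D\ge b-\sqrt2\ge c$, so Lemma \ref{lem-geometry}(ii) gives $t/N\le C(1+\Delta)$. Also $q\rho/\kappa\ge\rho-2\delta\rho/\kappa\ge\rho-3\delta$. By Markov's inequality, $\P(\L\ge n/4)\le C(1+\Delta)^qe^{-(\rho-3\delta)\Delta}$, which suffices.
\end{proof}

\section{Sharp Estimate}\label{sec-sharp}

\subsection{Proof of Theorem \ref{thm-main}: optional stopping after time inversion}\label{sec-stop}
We first describe $f$ on the curve $\{\Delta=K\}$. For $b>\sqrt2$, with $\theta=2/b$ and $\kappa=b^2/2$, let
\[
 \Xi(b):=\frac{W_\infty(\theta)}{\theta\sqrt{2\pi}\,(1-1/\kappa)},\qquad
 \Upsilon(b):=\frac{2\kappa^{3/2}}{b+\sqrt2}\Big(1-\frac1\kappa\Big)^{-3(\kappa-1)/2}.
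\]
Let $\Xi(\sqrt2):=Z_\infty/\sqrt{2\pi}$ and $\Upsilon(\sqrt2):=1/\sqrt2$. For $b>\sqrt2$, \eqref{eq-const} gives
\[
 \K(b)\Upsilon(b)=C_W(\theta)\big[\theta\sqrt{2\pi}\,(1-1/\kappa)\big]^{-\kappa},
\]
while $\K(\sqrt2)\Upsilon(\sqrt2)=1/(2\sqrt\pi)$. So \eqref{eq-tailW} and \eqref{eq-tailZ} show that for every $b\ge\sqrt2$,
\begin{equation}\label{eq-CK}
 \K_K(b):=\frac{e^{\kappa K}\,\P(\Xi(b)\ge e^K)}{\Upsilon(b)}\longrightarrow\K(b)\qquad\text{as }K\to\infty .
\end{equation}

\begin{lemma}\label{lem-boundary}
Fix $K\ge0$. Consider any sequence of points of $\D$ with $n\to\infty$, $\Delta=K$ and $b\to b_*$. Then $b_*\ge\sqrt2$, and
\[
 \L_t(y)/n\to e^{-K}\,\Xi(b_*)\ \text{ in probability},\qquad RDG\to\Upsilon(b_*)\,e^{-Kb_*^2/2}.
\]
In particular, $f/(RDG)\to\K_K(b_*)$ unless $e^K$ is an atom of $\Xi(b_*)$.
\end{lemma}

In the rest of this section we use the coordinates $\sigma=1/T$ and $b=y/T$. Start from a point $(\sigma_0,b_0)$ of $\D$ with $\Delta\ge K$ and $b_0\le\bar b-1$, and follow the random path $s\mapsto(\sigma_0+s,\,b_0+B_s)$. For a function $F$ on the plane, $F_s$ denotes its value at time $s$ along this path. Let
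\[
 \tau:=\inf\{s\ge0:\ \Delta_s=K\ \text{ or }\ b_s=\bar b\}.
\]
By Lemma \ref{lem-geometry}(i), the path stays in $\D$ up to time $\tau$, and
\begin{equation}\label{eq-taubound}
 \sigma_0+\tau=1/T_\tau\le\bar b^2/N .
\end{equation}

\begin{lemma}\label{lem-path}
Let $E:=\{\sup_{s\le\tau}|b_s-b_0|\le2N^{-1/4}\}$. Uniformly in $K$ and in the starting point,
\begin{enumerate}[(i)]
\item $\E D_{\tau'}=(1+o(1))D_0$ for all stopping times $\tau'\le\tau$;
\item $\P(E^c)\le D_0\,e^{-c\sqrt N}$;
\item $\E[e^{T_\tau/16};\,b_\tau=\bar b]\le D_0\,e^{-cN}$.
\end{enumerate}
\end{lemma}

The factor $D_0$ in (ii) and (iii) is needed. Near the corner $D_0$ can be of order $N/t$, and there is no upper bound on $t$ in terms of $N$.

\begin{lemma}\label{lem-corrector}
On $\D$ we have $(\partial_\sigma+\frac12\partial_b^2)H\ge c\,T^2H$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-main} admitting Lemmas \ref{lem-boundary}--\ref{lem-corrector}]
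Take $\bar b:=2+\epsilon^{-2}$. A point satisfying \eqref{eq-cone} has $T\ge\epsilon t\ge N/\bar b^2$ and $b\le\epsilon^{-2}\le\bar b-1$. It therefore lies in $\D$ as soon as $\Delta\ge0$.

\smallskip
\underline{Step 1: the event is rare if and only if $\Delta\to\infty$.}
If $\Delta\to\infty$, then $f\le2U\to0$ by Lemma \ref{lem-U}. Suppose instead that $\Delta\le K$ along a subsequence, for some $K\ge0$. Raise $y$ to the level $y'$ at which $\Delta=K$; this can only decrease $f$. For large $n$ we have $y'\le\sqrt2t$, so $(t,y')\in\D$. Along a further subsequence, $y'/T$ converges to some $b_*$. Lemma \ref{lem-boundary} gives $\liminf f\ge\P(\Xi(b_*)>e^K)$, which is positive by \eqref{eq-CK}.

\smallskip
\underline{Step 2: if $\Delta\to\infty$ and $b\to b_*$, then $f/(RDG)\to\K(b_*)$.}
Note that $b_*\ge\sqrt2$ by Lemma \ref{lem-geometry}(i). Fix $K\ge0$ such that $e^K$ is not an atom of $\Xi(b_*)$, and start the path at the given point. Up to time $\tau$ it stays in a compact set on which $\Phi:=f/G$ and $H$ are smooth. By Lemma \ref{lem-Appell} and It\^o's formula,
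\begin{equation}\label{eq-Dynkin}
 \Phi_0=\E\Phi_\tau+\E\int_0^\tau T_s^2\,\frac{g_s}{G_s}\dif s .
\end{equation}

On $E$ we have $R_\tau=(1+o(1))R_0$, because $N^{-1/4}\ln N\to0$. Recall also that $R_\tau,D_\tau\le C$ and $R_0\ge N^{-\bar b^2/4}$. Hence Lemma \ref{lem-path}(i) and (ii) give
\begin{equation}\label{eq-RD}
 \E[R_\tau D_\tau;E]=(1+o(1))R_0D_0,\qquad
 \E[R_\tau D_\tau;E^c]\le C\,\P(E^c)=o(R_0D_0).
\end{equation}

We first bound the integral in \eqref{eq-Dynkin}. Use Proposition \ref{prop-g}, then Lemma \ref{lem-corrector} with It\^o's formula, and then $N/T\le CD$ and $\Delta_\tau\ge K$. This gives
\begin{equation}\label{eq-source}
 \E\int_0^\tau T_s^2\frac{|g_s|}{G_s}\dif s\le C\,\E\int_0^\tau T_s^2H_s\dif s\le C\,\E H_\tau
 \le Ce^{-K/4}\,\E[R_\tau D_\tau]\le Ce^{-K/4}R_0D_0 ,
\end{equation}
where $C$ does not depend on $K$.

Next we split $\E\Phi_\tau$ into three parts.
\begin{itemize}
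\item On $E$ we have $b_\tau<\bar b$. So $\Delta_\tau=K$, and $b_\tau\to b_*$ uniformly. Lemma \ref{lem-boundary} holds along every sequence, so $\Phi_\tau=(\K_K(b_*)+o(1))R_\tau D_\tau$ uniformly on $E$. By \eqref{eq-RD}, the contribution is $(\K_K(b_*)+o(1))R_0D_0$.
\item On $E^c\cap\{b_\tau<\bar b\}$ we have $\Delta_\tau=K$. By \eqref{eq-Glower}, $\Phi_\tau\le1/G_\tau$ is at most a constant depending on $K$. By \eqref{eq-RD}, the contribution is $o(R_0D_0)$.
\item On $\{b_\tau=\bar b\}$, apply Lemma \ref{lem-rough} and \eqref{eq-Glower} with $\eta=1/(16\bar b^2)$. Since $\Delta\le\kappa T$, they give $\Phi_\tau\le Ce^{2\eta\Delta_\tau}\le Ce^{T_\tau/16}$. By Lemma \ref{lem-path}(iii), the contribution is $o(R_0D_0)$.
\end{itemize}
Together with \eqref{eq-Dynkin} and \eqref{eq-source}, this yields
\[
 \limsup\Big|\frac{\Phi_0}{R_0D_0}-\K_K(b_*)\Big|\le Ce^{-K/4}.
\]
We let $K\to\infty$, avoiding a countable set, and conclude by \eqref{eq-CK}.

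\smallskip
\underline{Step 3: continuity of $\K$, and \eqref{eq-main}.}
Let $b^{(i)}\to b_*$ in $[\sqrt2,\infty)$. Consider the points $t=N^2$, $y=b^{(i)}T+N^{3/2}$. For large $n$ they satisfy \eqref{eq-cone}, with an $\epsilon$ that does not depend on $i$. For fixed $i$, as $n\to\infty$, we have $\Delta\to\infty$ and $b\to b^{(i)}$. By Step 2 we can choose $n=n_i\ge i$ so that $\Delta\ge i$, $|b-b^{(i)}|\le1/i$ and $|f/(RDG)-\K(b^{(i)})|\le1/i$. Step 2, applied to this diagonal sequence, shows that $\K(b^{(i)})\to\K(b_*)$.

So $\K$ is continuous and positive. Every sequence in \eqref{eq-cone} has a subsequence along which $b$ converges. Hence Step 2 implies \eqref{eq-main}.

\smallskip
\underline{Step 4: proof of \eqref{eq-local}.}
Fix $\lambda>0$ and let $n'=\lfloor\lambda n\rfloor$. Replacing $n$ by $n'$ preserves \eqref{eq-cone}, with $\epsilon/2$ in place of $\epsilon$. It changes $\Delta$ and $y-m_T$ by $O(1)$, and $b$ by $O(1/T)$. It changes $y^2/(2T)$ by $\kappa\ln\lambda+o(1)$. Since $y-m_T\ge cN\to\infty$, \eqref{eq-main} gives
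\[
 \P(\L_t(y)\ge n')/\P(\L_t(y)\ge n)=\lambda^{-\kappa}+o(1).
\]
By Theorem \ref{thm-mix}, $\P(\L_t(y)=n)$ is at least $\P(n\le\L_t(y)<n')/(n'-n)$ if $\lambda>1$. It is at most $\P(n'\le\L_t(y)<n)/(n-n')$ if $\lambda<1$. Thus $n\,\P(\L_t(y)=n)/f$ is at least $\frac{1-\lambda^{-\kappa}}{\lambda-1}+o(1)$ for every $\lambda>1$, and at most the same expression for every $\lambda<1$. As $\lambda\to1$, the fraction tends to $\kappa$, uniformly for bounded $\kappa$.
\end{proof}

\subsection{Proofs of the lemmas in Section \ref{sec-stop}}

\begin{proof}[Proof of Lemma \ref{lem-boundary}]
Let $\kappa_*=b_*^2/2$. By \eqref{eq-identity}, $\rho\to\kappa_*$. Hence $\kappa_*\ge1$ and $N/T\to\kappa_*-1$. The limit of $RDG$ now follows from Lemma \ref{lem-geometry}(ii) and (iii).

Suppose that $b_*>\sqrt2$. Then $y/t=b/\rho\to\theta_*:=2/b_*\in(0,\sqrt2)$, and $N/t\to1-1/\kappa_*$. By the Gaussian tail asymptotics and \eqref{eq-G0},
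\[
 \E\L_t(y)\sim\frac{G_0}{\theta_*\sqrt{2\pi}}\sim\frac{ne^{-K}}{\theta_*\sqrt{2\pi}\,(1-1/\kappa_*)} .
\]
Lemma \ref{lem-LLN}(i) gives the claim.

Suppose that $b_*=\sqrt2$. Then $N=o(t)$ and $y/t\to\sqrt2$. The equation $\Delta=K$ gives
\[
 \frac{m_t^2-y^2}{2t}=N-\ln N-K+o(1),
\]
so $m_t-y\sim N/\sqrt2$. Therefore Lemma \ref{lem-LLN}(ii) applies, and its denominator is equivalent to $ne^{-K}/\sqrt{2\pi}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-path}]
(i) We have $D=b-\sqrt2+\frac3{2\sqrt2}\,\sigma\ln\frac1\sigma$. Hence, for $s\le S:=\bar b^2/N-\sigma_0$,
\[
 D_s=D_0+B_s+\int_0^sa(r)\dif r,\qquad
 0\le a(r)=\frac3{2\sqrt2}\Big(\ln\frac1{\sigma_0+r}-1\Big)\le2\ln\frac1r .
\]
In particular $\int_0^Sa(r)r^{-1/2}\dif r=O(N^{-1/2}\ln N)$. Since $D>0$ on $\D$, Lemma \ref{lem-ballot} gives $\P(\tau>r)\le CD_0/\sqrt r$. By optional stopping,
\[
 0\le\E D_{\tau'}-D_0=\int_0^Sa(r)\,\P(\tau'>r)\dif r\le CD_0N^{-1/2}\ln N .
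\]

(ii) Let $\zeta$ be the first time at which $|B_s|=N^{-1/4}$. We claim that
\begin{equation}\label{eq-zeta}
 \P(\zeta\le\tau)\le2N^{1/4}D_0 .
\end{equation}
This is trivial if $D_0\ge N^{-1/4}/2$. Otherwise, note that $\int_0^Sa(r)\dif r=o(N^{-1/4})$. On $\{\zeta\le\tau\}$, the inequality $D_\zeta>0$ then forces $B_\zeta=+N^{-1/4}$, so $D_\zeta\ge N^{-1/4}$. Markov's inequality and (i), with $\tau'=\zeta\wedge\tau$, give \eqref{eq-zeta}.

On $E^c$ we have $\zeta\le\tau$. By \eqref{eq-taubound}, after time $\zeta$ the Brownian motion must move by a further $N^{-1/4}$ within time $\bar b^2/N$. By the strong Markov property, $\P(E^c)\le4N^{1/4}D_0\,e^{-\sqrt N/(2\bar b^2)}$.

(iii) Let $\xi$ be the time that $B_{\zeta+\cdot}-B_\zeta$ takes to reach $1/2$. It is independent of the path up to $\zeta$, and $\P(1/\xi\ge v)\le e^{-v/8}$. Suppose that $b_\tau=\bar b$. Since $b_0\le\bar b-1$, we have $\zeta\le\tau$ and $\xi\le\tau$. So $1/\xi\ge T_\tau\ge N/\bar b^2$ by \eqref{eq-taubound}. Therefore
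\[
 \E[e^{T_\tau/16};b_\tau=\bar b]\le\P(\zeta\le\tau)\,\E\big[e^{1/(16\xi)};\,1/\xi\ge N/\bar b^2\big]
 \le4N^{1/4}D_0\,e^{-N/(16\bar b^2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-corrector}]
As a function of $(T,b)$, we have $\Delta=\frac{b^2T^2}{2(T+N)}-T+\Lambda$. Hence
\[
 \partial_b\Delta=\frac{bT}\rho,\qquad\partial_b^2\Delta=\frac T\rho,\qquad
 \partial_T\Delta=\frac\kappa\rho\Big(2-\frac1\rho\Big)-1+\frac3{2t}\ge\frac\kappa\rho-1\ge-o(1),
\]
where the last step is Lemma \ref{lem-geometry}(i). Let $h:=\ln H=\frac{1-\kappa}2\ln N+\ln(N\sigma)-\Delta/4$. Since $\partial_\sigma=-T^2\partial_T$ and $b\ge1$,
\[
 \partial_\sigma h=T+\frac{T^2}4\,\partial_T\Delta\ge-o(T^2),\qquad
 \partial_bh=-\frac b2\ln N-\frac{bT}{4\rho}\le-cT,\qquad
 \partial_b^2h=O(T).
\]
So $(\partial_\sigma+\frac12\partial_b^2)H=\big(\partial_\sigma h+\frac12\partial_b^2h+\frac12(\partial_bh)^2\big)H\ge cT^2H$.
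\end{proof}

\subsection{Proofs of the corollaries}\label{sec-cor}
If $b$ tends to a limit larger than $\sqrt2$, then \eqref{eq-main} can be written as
\begin{equation}\label{eq-noncritical}
 \P(\L_t(y)\ge n)\sim\frac{C_W(\theta)}{(\theta\sqrt{2\pi})^{\kappa}\sqrt{\kappa T}}
 \Big(\frac N{1-1/\kappa}\Big)^{(1-\kappa)/2}e^{t-y^2/(2T)},
\end{equation}
and $C_W$ is continuous on $(0,\sqrt2)$ because $\K$ is continuous.

We first compare this with \cite{CM24}. For $y=xt$ and $n=\lceil ve^{at}/\sqrt t\,\rceil$, the last factor of \eqref{eq-noncritical} is equivalent to $t^{\kappa/2}v^{-\kappa}e^{-I(x,a)t}$. Give $\theta$ and $\kappa$ their limiting values, and define $p$ by $1-p=a/(1-1/\kappa)$. Then $\kappa(1-a)=1-p+\kappa p$, and we obtain \eqref{eq-CM} with
\[
 C_\star(x,a)=\sqrt{\frac{1-p}{1-p+\kappa p}}\;\frac{C_W(\theta)}{(\theta\sqrt{2\pi(1-p)})^{\kappa}} .
\]
This is the constant of Chen and Ma.

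\begin{proof}[Proof of Corollary \ref{cor-mod}]
Take $y=xt$ and $n=\lceil e^\ell\,\E\L_t(xt)\rceil$. Then
\[
 \ell':=N-(1-x^2/2)t=\ell-\ln(x\sqrt{2\pi t})+o(1).
\]
Hence $\Delta=\ell+O(1)$, $\theta\to x$, $\kappa T\sim t$ and $N/(1-1/\kappa)\sim t$. Let $\varphi(v):=v/(x^2/2-v/t)$. Then $y^2/(2T)-t=\varphi(\ell')$ and $\varphi'(\ell')=\kappa$, while $\varphi''=O(1/t)$ between $\ell'$ and $\ell$. So the right side of \eqref{eq-noncritical} is equivalent to
\[
 C_W(x)\,(x\sqrt{2\pi t})^{-\kappa}\,e^{-\varphi(\ell')}\sim C_W(x)\,e^{-\varphi(\ell)} .
\]
The last assertion follows from \eqref{eq-tailW} and $\varphi(\ell)-2\ell/x^2\sim4\ell^2/(x^4t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-beyond}]
Here $\Delta\ge(x^2/2-1)t$, $b=x+O(N/t)$ and $y^2/(2T)=x^2(t+N)/2+o(1)$. Substitute these in \eqref{eq-main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-front}]
In both parts we shall have $(\kappa-1)\ln N\to0$, so that $\K(b)R\to1/\sqrt{2\pi}$.

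(i) We have $\Delta\sim(\beta+\sqrt2\alpha)\sqrt t$ and $v:=y-\sqrt2T=(\alpha+\sqrt2\beta)\sqrt t+o(1)$. Substitute $y-m_T\sim v$ and $t-y^2/(2T)=N-\sqrt2v-v^2/(2T)$ in \eqref{eq-main}.

(ii) The variable $\L_t(m_t+w)$ converges in law to $\mathcal E([w,\infty))$ \cite{ABBS13,ABK13}. These variables are integer valued, so the convergence holds in total variation. Choose $t=t_n\ge n$ for which the total variation distance is at most $n^{-3}$, and let $y=m_t+w$. Then
\[
 \Delta=N-\ln N+\sqrt2w+o(1),\qquad y-m_T\sim\sqrt2N,\qquad T^{-3/2}e^{t-y^2/(2T)}\sim e^{-\sqrt2w}/n .
\]
Now apply \eqref{eq-main} and \eqref{eq-local}.
\end{proof}

\appendix
\section{Proofs of the lemmas in Section \ref{sec-prelim}}\label{app}

\subsection{Proof of Lemma \ref{lem-Appell}}
Write $u=G_\alpha\Phi$. Since $\A G_\alpha=0$ and $\partial_yG_\alpha=-bG_\alpha$, we have
\[
 \A u=G_\alpha\big(\partial_t\Phi-\tfrac12\partial_y^2\Phi+b\,\partial_y\Phi\big).
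\]
Now substitute $\partial_t=-\sigma^2\partial_\sigma-b\sigma\partial_b$ and $\partial_y=\sigma\partial_b$. \qed

\subsection{Proof of Lemma \ref{lem-moment}}
Let $F(t,y):=e^{(1+\theta^2/2)t-\theta y}$ and $\tilde B_t:=B_t+\theta t$. By the many-to-one formula and Girsanov's theorem,
\[
 \E\L_t(y)=F(t,y)\,\E\big[e^{-\theta(\tilde B_t-y)};\tilde B_t\ge y\big]\le F(t,y)\min\Big\{1,\frac1{\theta\sqrt{2\pi t}}\Big\}.
\]
This settles $q=1$. Let $q>1$ and assume the lemma for $q':=\max\{1,q-1\}$. For $v,w\ge0$, the quantity $(v+w)^q-v^q-w^q$ is at most $2(vw)^{q/2}$ if $q\le2$, and at most $C(v^{q-1}w+vw^{q-1})$ if $q>2$. So the right side of \eqref{eq-pde}, for $\phi(l)=l^q$, is at most $C\|\L\|_{q'}^q\le C(1+t)^{-q/2}F^q$. The initial value $\mathbf 1_{\{y\le0\}}$ is at most $F(0,y)^q$. Moreover,
\[
 e^s\,\E[F(t-s,y-B_s)^q]=e^{s\psi_\theta(q)}F(t,y)^q,
\]
and $\psi_\theta(q)\le-c$ for $\theta\in J$. Duhamel's formula now gives
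\[
 \frac{\E[\L_t(y)^q]}{F(t,y)^q}\le e^{-ct}+C\int_0^te^{-cs}(1+t-s)^{-q/2}\dif s\le C(1+t)^{-q/2}.
\]
The lemma follows by induction on $\lceil q\rceil$. \qed

\subsection{Proof of Lemma \ref{lem-LLN}(i)}
Let $\beta=y/t$. Choose $q\in(1,2]$ with $q\theta^2<2$, and fix $r>0$. Given the history $\mathcal F_r$ up to time $r$, the variable $\L=\L_t(y)$ is a sum of independent variables with the laws of $\L_{t-r}(y-X_r(u))$, $u\in\mathcal N_r$. Apply the von Bahr--Esseen inequality, and then Lemma \ref{lem-moment} with parameter $\beta$. Since $\E\L\ge c\,t^{-1/2}e^{(1-\beta^2/2)t}$, we get for large $t$
\[
 \frac{\E\big|\L-\E[\L\mid\mathcal F_r]\big|^q}{(\E\L)^q}
 \le C\,\E\sum_{u\in\mathcal N_r}e^{q\beta X_r(u)-q(1+\beta^2/2)r}=Ce^{r\psi_\beta(q)}\le Ce^{-cr},
\]
with constants independent of $r$. By the Gaussian tail asymptotics, $\E[\L\mid\mathcal F_r]/\E\L\to W_r(\theta)$ almost surely as $t\to\infty$. It remains to let $r\to\infty$. \qed

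\subsection{Proof of Lemma \ref{lem-ballot}}
Let $\tau$ be the first zero of $Y$, and let $\mu(s):=\E Y_{s\wedge\tau}=\E[Y_s^+;\tau>s]$. Since $|\int_0^sa(r)\dif r|\le A\sqrt s$, we have $\E Y_s^+\ge c_A\sqrt s$. Both $Y_s^+$ and $\mathbf 1_{\{\tau>s\}}$ are increasing functions of the Brownian increments. The Harris--FKG inequality therefore gives $\mu(s)\ge c_A\sqrt s\,\P(\tau>s)$. By optional stopping,
\[
 \mu(s)=d+\int_0^sa(r)\,\P(\tau>r)\dif r\le d+\frac1{c_A}\int_0^s\frac{|a(r)|}{\sqrt r}\,\mu(r)\dif r .
\]
Gronwall's lemma gives $\mu(s)\le d\,e^{A/c_A}$, and the claim follows. \qed

\end{document}
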